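\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\A{{\mathcal{A}}} \def\B{{\mathcal{B}}} \def\E{{\mathcal{E}}}
\def\F{{\mathcal{F}}} \def\G{{\mathcal{G}}} \def\O{{\mathcal{O}}}
\def\V{{\mathcal{V}}} \def\W{{\mathcal{W}}}
\def\Z{{\mathbb{Z}}} \def\Q{{\mathbb{Q}}} \def\R{{\mathbb{R}}}
\def\KK{{\mathsf{K}}} \def\LL{{\mathsf{L}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic} \DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol} \DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\disc}{disc} \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

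\begin{document}

\title[Iitaka's conjecture over non-uniruled bases]{Iitaka's conjecture over non-uniruled bases in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 14E05, 14D06, 14G17.}
\thanks{\emph{Keywords}: Kodaira dimension; positive characteristic; uniruledness; Frobenius trace.}

\begin{abstract}
Let $f:X\to Y$ be a separable fibration of smooth projective varieties of any dimension, in any characteristic $p>0$, whose generic fiber $X_\eta$ has big canonical divisor. The geometric generic fiber may be arbitrarily singular. If $Y$ is not uniruled, we show that $K_X-\eps f^*K_Y$ is pseudo-effective for some $\eps>0$. If moreover $\kappa(Y)\ge \dim Y-1$, we prove
$$\kappa(X)\ge\kappa(Y)+\kappa(X_\eta).$$
Both results extend to pairs whose generic fiber is log canonical and has a log resolution.
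\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. A morphism $f:X\to Y$ of normal projective varieties is called a \emph{fibration} if $f_*\O_X=\O_Y$. Its generic fiber is $X_\eta$ and its geometric generic fiber is $X_{\bar\eta}$. We write $\kappa(X,D)$ for the Iitaka dimension of a $\Q$-divisor $D$, and $\kappa(X)=\kappa(X,K_X)$ when $X$ is regular.

The strong form of Iitaka's conjecture reads as follows.

\begin{conj}
For a fibration $f:X\to Y$ of smooth projective varieties of dimensions $n$ and $m$,
$$C_{n,m}:\quad \kappa(X)\ge\kappa(Y)+\kappa(X_\eta).$$
\end{conj}

In characteristic zero the case of big $K_{X_\eta}$ is a theorem of Koll\'ar \cite{Kol87}, and proofs of the whole conjecture have recently been announced (\cite{OAI26,FX26}). In characteristic $p$ the fiber $X_{\bar\eta}$ can be very singular, and then $K_{X/Y}$ need not be pseudo-effective. Cascini, Ejiri, Koll\'ar and Zhang \cite{CEKZ21} used this to construct fibrations of normal varieties that violate the inequality. Their bases are uniruled, and they suggest that the inequality should survive over a base which is not.

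The following are the closest results that allow a singular $X_{\bar\eta}$.
\begin{itemize}
\item[(i)] For a $\Q$-factorial klt threefold pair $(X,\Delta)$ over a curve, with $K_X+\Delta$ $f$-big and $p>5$, Zhang \cite{Zha17} proves $\kappa(X,K_X+\Delta)\ge 2+\kappa(Y)$.
\item[(ii)] For threefolds with $p>5$ he also treats separable fibrations with $f$-big $K_X+\Delta$ over a non-uniruled base of general type (\cite{Zha19}), and bases of maximal Albanese dimension (\cite{Zha20}; see Xu \cite{Xu22} for $p>3$).
\item[(iii)] In any dimension, $C_{n,m}$ holds for separable $f$ over a base of general type if the Hasse--Witt matrix of $X_{\bar\eta}$ is not nilpotent (Patakfalvi \cite{Pat18}), or if $K_X$ is nef and $f$-big (\cite{Zha19}).
\item[(iv)] For nef $K_{X_\eta}$, Ejiri \cite{Eji22} proves numerical versions of the inequality, in particular over bases of maximal Albanese dimension.
\end{itemize}

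Our main theorem has no restriction on the dimension or on $p$. For a pair $(X,\Delta)$, that is, a normal projective variety with an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier, the only condition on singularities is
\begin{equation}\tag{$*$}\label{star}
(X_\eta,\Delta_\eta)\text{ is log canonical and has a log resolution.}
\end{equation}
This concerns $X_\eta$ and not $X_{\bar\eta}$. It always holds if $X$ is smooth and $\Delta$ is a boundary with simple normal crossing support. The resolution also exists whenever $\dim X_\eta\le3$ (\cite{CP19}, \cite[Sec.~2]{BMP23}).

\begin{thm}\label{mth}
Let $(X,\Delta)$ be a pair, and let $f:X\to Y$ be a separable fibration onto a smooth projective variety which is not uniruled. Assume that \eqref{star} holds and that $K_X+\Delta$ is $f$-big.

(1) The divisor $K_X+\Delta-\eps f^*K_Y$ is pseudo-effective for some rational $\eps>0$.

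(2) If $\kappa(Y)\ge\dim Y-1$, or if $K_X+\Delta$ is semi-ample, then
$$\kappa(X,K_X+\Delta)\ge\dim X_\eta+\kappa(Y).$$
\end{thm}

A fibration onto a curve is separable (\cite[Lemma 7.2]{Bad01}), and over $\mathbb P^1$ the inequality is empty. So Theorem \ref{mth} extends (i) to every characteristic, to log canonical pairs and, under \eqref{star}, to every dimension. For smooth varieties it gives the following.

\begin{cor}
Let $f:X\to Y$ be a fibration of smooth projective varieties with $K_{X_\eta}$ big. If $Y$ is a curve, then $C_{n,1}$ holds for $f$. If $f$ is separable and $Y$ is of general type and not uniruled, then $X$ is of general type.
\end{cor}

For pseudo-effectivity we need neither separability nor bigness. The next result may be compared with that of Patakfalvi \cite{Pat20} on $K_{X/Y}$, where it is $X_{\bar\eta}$ that is assumed not to be uniruled.

\begin{thm}\label{psef}
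Let $(X,\Delta)$ be a pair, and let $f:X\to Y$ be a fibration onto a variety which is not uniruled. If \eqref{star} holds and $(K_X+\Delta)|_{X_\eta}$ is pseudo-effective, then $K_X+\Delta$ is pseudo-effective.
\end{thm}

We do not settle the question of \cite{CEKZ21} completely, even for big $K_{X_\eta}$. Inseparable fibrations remain open, and so do bases with $0\le\kappa(Y)\le\dim Y-2$ when $K_X$ is not semi-ample.

In (i) and (ii) the hypothesis on $Y$ is used through the minimal model program, which makes $K_X+\Delta$ nef. We use it through foliations instead. By a sequence of purely inseparable covers of $X$ and by bend and break, we adjoin $p^e$-th roots of all functions on $Y$ with an arbitrarily small loss in the slopes of direct images (Proposition \ref{cover}). This builds on the use of Harder--Narasimhan filtrations of the tangent sheaf by Miyaoka \cite{Miy87} and Langer \cite{Lan15}. We then iterate the Frobenius trace. Its surjectivity on sections is used as in \cite{Pat14,Eji22}, and the induction is modeled on the one of Siu and P\u aun for plurigenera (\cite{Siu02,Pau07}). The outcome is that $K_X+\Delta$ bounds the degree of every subsheaf of $\Omega_X$, which leads to (1). When $\kappa(Y)=\dim Y-1$ we work over the generic fiber of the Iitaka fibration of $Y$, a curve of genus one. As in \cite{Eji17,Zha17}, we must show that certain line bundles on it are torsion. Following an idea of Ejiri \cite{Eji17} we get this from the trace, here by means of a valuation.

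\medskip
\textbf{Notation and Conventions:} We put $n=\dim X$, $\LL=k(X)$, $\KK=k(Y)$ and $q=p^e$. The theorems are clear if $n\le1$ or $Y$ is a point, so we assume $n\ge2$ and $\dim Y\ge1$. Uniruledness allows inseparable maps. Divisors are Weil divisors, and their sections are elements of $\LL$. A product of subspaces of $\LL$ means the span of the products. Log resolutions are projective.

The absolute Frobenius is $F$, and $X^{1/q}$ is the normalization of $X$ in $\LL^{1/q}$. A sheaf $\E$ on $X$ has a copy $\E^{1/q}$ on $X^{1/q}$. We identify $F^e_*\O_X(M)$ with $\O_X(M)^{1/q}\subset\LL^{1/q}$.

The $e$-th iterate of the Cartier operator on rational $n$-forms is $\Tr^e$. For a $p$-basis $x=(x_1,\dots,x_n)$ of $\LL$, put $dx=dx_1\wedge\dots\wedge dx_n$ and $dx/x=dx/(x_1\cdots x_n)$. Then $\Tr^e(a^qx^b\,dx/x)$ equals $ax^{b/q}dx/x$ if $b\in q\Z^n$, and is zero otherwise. We fix a rational $n$-form $\omega$ defining the canonical divisors of all birational models of $X$, and put $\Tr^e(s)=\Tr^e(s\omega)/\omega$ for $s\in\LL$. Thus $\Tr^e$ maps $F^e_*\O_X(K_X+qM)$ to $\O_X(K_X+M)$, and is surjective on the smooth locus.

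A \emph{model} of a pair $(X,\Delta)$ is a birational morphism $\mu:X'\to X$ from a normal projective variety. On it we always write
$$K_{X'}+\Delta'=\mu^*(K_X+\Delta)+E',$$
with $\Delta',E'\ge0$ having no common component. The divisor $E'$ is $\mu$-exceptional.

\section{Preliminaries}

\subsection{Slopes}
A torsion free sheaf is \emph{strongly semistable} if all its Frobenius pullbacks are slope semistable. For a sheaf of rank $r$ put $\disc=2rc_2-(r-1)c_1^2$.

\begin{thm}[{\cite[Theorems 2.7, 6.1 and 3.2]{Lan04}}]\label{langer}
On a smooth projective variety of dimension $w$, measure slopes by a numerically nontrivial product $D_1\cdots D_{w-1}$ of nef divisors. Let $\E$ be a torsion free sheaf.

(1) For $e\gg0$ the Harder--Narasimhan factors of $F^{e*}\E$ are strongly semistable.

(2) Modulo torsion, tensor products of strongly semistable sheaves are strongly semistable.

(3) If $\E$ is strongly semistable, then $\disc(\E)\cdot D_2\cdots D_{w-1}\ge0$.
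\end{thm}

Let $X$ be normal and projective, let $H$ be ample, and put $\deg\E=c_1(\E)\cdot H^{n-1}$. When discussing slopes we ignore subsets of codimension two. Harder--Narasimhan filtrations commute with separable pullback, so a smooth separable alteration (\cite{dJ96}) shows that (1) and (2) hold on $X$; see also \cite{JLR26}. On a generically finite cover $\pi$ of $X$ we use $\pi^*H$ and divide all intersection numbers by $\deg\pi$. Then pullback preserves degrees, and $\deg\E^{1/p}=\frac1p\deg\E$.

The \emph{strong slopes} of $\E$ are the slopes of the factors in (1) divided by $q$, each counted as often as the rank of its factor. They are preserved by pullback to covers. Let $L_{\max}(\E)$ and $L_{\min}(\E)$ be the largest and the smallest. Let $\deg^+\E$ be the sum of the positive ones, and put $\deg^-\E=\deg^+\E-\deg\E\ge0$. Then
$$\deg^+\E=\max\{q^{-1}\deg\G \mid e\ge0,\ \G\subseteq F^{e*}\E\}.$$
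Hence $\deg^+$ and $\deg^-$ are subadditive in short exact sequences. The invariant $L_{\min}$ does not drop on passing to a quotient, and for an extension it is at least the smaller of the values on the two pieces. By (2), $L_{\min}$ and $L_{\max}$ are additive in tensor products, and $L_{\max}(\bigwedge^r\E)\le\deg^+\E$.

\subsection{Foliations}
A \emph{foliation} is a saturated subsheaf $\A\subseteq T_X$ closed under brackets and $p$-th powers. Its field of constants $\LL^{\A}$ lies between $\LL^p$ and $\LL$. The \emph{cover attached to $\A$} is the normalization $\pi:X'\to X$ of $X$ in $(\LL^{\A})^{1/p}$.

\begin{lem}\label{fol}
Put $\B=T_X/\A$, and let $\theta\ge0$ be an upper bound for the strong slopes of $\B$. Then
$$\deg^-T_{X'}\le\deg^-\A+\tfrac1p\deg^-\B,$$
and $L_{\min}(\pi_*\E)\ge L_{\min}(\E)-n\theta$ for every torsion free sheaf $\E\ne0$ on $X'$.
\end{lem}
\begin{proof}
The map $\rho:X^{1/p}\to X'$ is the quotient by $\A^{1/p}$. In codimension one there is therefore an exact sequence (\cite{Eke87})
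$$0\to\B^{1/p}\to\rho^*T_{X'}\to\rho^*\pi^*\A\to0,\qquad \B^{1/p}=\rho^*\Omega_{X'/X}^\vee .$$
This gives the first inequality. Filter $\pi^*\pi_*\E$ by the powers of the ideal of the diagonal in $X'\times_XX'$. The graded pieces are quotients of $\E\otimes\Omega_{X'/X}^{\otimes i}$ with $0\le i\le n(p-1)$. Since $L_{\min}(\Omega_{X'/X})\ge-\theta/p$, the second inequality follows.
\end{proof}

\subsection{Restriction to curves}
Suppose that $H$ is very ample. Let $P=\mathbb P^N$ be the space of lines in $\Sym^lH^0(X,H)$. Let $C_l$ be the intersection of $X$ with $n-1$ generic hypersurfaces of degree $l$. It is a smooth, geometrically connected curve over $k(P^{n-1})$, and it avoids every closed subset of $X$ of codimension two. The proof of the next lemma adapts that of \cite[Theorem 3.1]{Lan04}.

\begin{lem}\label{res}
Let $\E$ be torsion free of rank $r$ and let $\eps>0$. For $l\gg0$ and all $e\ge0$,
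$$h^0(C_l,F^{e*}\E|_{C_l})\le q\,l^{n-1}(\deg^+\E+\eps)+r .$$
\end{lem}
\begin{proof}
Take a smooth projective separable alteration $\tilde X\to X$ on which the pullback $\tilde\E$ of $\E$, modulo torsion, is locally free. On $\tilde X$ let $\mathcal M$ be the kernel of $\Sym^lH^0(X,H)\otimes\O\to\O(lH)$. The syzygies between monomials of degree $l$ are linear, so $\mathcal M(H)$ is globally generated. Hence $\Sym^b(\mathcal M^\vee)$ embeds in a direct sum of copies of $\O(bH)$.

Let $\mathcal C\subset\tilde X\times P^{n-1}$ be the incidence variety. The projection $u:\mathcal C\to\tilde X$ is the fiber product of $n-1$ copies of the bundle of lines in $\mathcal M$, so $\mathcal C$ is smooth. Let $\xi_1,\dots,\xi_{n-1}$ be the hyperplane classes of the factors $P$, and let $\xi=\sum\xi_a$. Measure slopes on $\mathcal C$ by $l^{1-n}\prod\xi_a^N$, which is $l^{1-n}$ times the class of a fiber over $P^{n-1}$.

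For $e\gg0$ let $\G_1\subset\dots\subset\G_s$ be the Harder--Narasimhan filtration of $F^{e*}u^*\tilde\E$. Let its $i$-th factor have rank $r_i$ and first Chern class $qr_i(u^*N_i-b_i\xi)$; the $\xi_a$ have equal coefficients by symmetry. The strong slopes are $\mu_i=N_i\cdot H^{n-1}$. They are bounded independently of $l$, because $\tilde\E(aH)$ and $\tilde\E^\vee(aH)$ are generically globally generated for some $a$.

Put $\beta_j=\sum_{i\le j}r_ib_i$, so that $\beta_s=0$. The sheaf $\det\G_j$ maps nontrivially to an exterior power of $u^*F^{e*}\tilde\E$. Twist this map by $q\beta_j\xi$, push it forward by $u$, and use the embedding of $\Sym^{q\beta_j}(\mathcal M^\vee)$. We obtain $\beta_j\ge0$ and
\begin{equation}\label{e:res}
\sum_{i\le j}r_i\mu_i\le\deg^+\E+(n-1)\beta_jH^n .
\end{equation}
Next apply Theorem \ref{langer} (3) to each factor, with the surface class $\xi_1^{N-1}\prod_{a>1}\xi_a^N$. Since $\xi_a^{N+1}=0$, the usual formula for the discriminant of a filtered sheaf gives
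$$\disc(\tilde\E)H^{n-2}\ge\sum_{i<j}r_ir_j\bigl(2l(\mu_i-\mu_j)(b_i-b_j)-(N_i-N_j)^2H^{n-2}\bigr).$$
By the Hodge index theorem, $(N_i-N_j)^2H^{n-2}\le(\mu_i-\mu_j)^2/H^n$. Also
$$\sum_{i<j}r_ir_j(\mu_i-\mu_j)(b_i-b_j)=r\sum_{j<s}(\mu_j-\mu_{j+1})\beta_j .$$
Therefore $(\mu_j-\mu_{j+1})\beta_j\le c/l$, with $c$ independent of $l$.

Suppose that some $\mu_i$ is positive. Starting from the last such index, take the first $j$ with $j=s$ or $\mu_j-\mu_{j+1}\ge l^{-1/2}$. Then $\beta_j\le cl^{-1/2}$ and $\mu_j\ge-rl^{-1/2}$. So \eqref{e:res} yields
$$\deg^+u^*\tilde\E\le\deg^+\E+O(l^{-1/2}),$$
and this is trivially true if no $\mu_i$ is positive.

Finally, the global sections of $F^{e*}\E|_{C_l}$ generate a subsheaf of degree at least $h^0-r$. Its pullback to the generic fiber of $\mathcal C\to P^{n-1}$ extends to a subsheaf of $F^{e*}u^*\tilde\E$. Thus $h^0-r\le q\,l^{n-1}\deg^+u^*\tilde\E$.
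\end{proof}

\subsection{A criterion for pseudo-effectivity}
Our estimates will concern $K_{X'}+\Delta'$ on models $X'$, so we need Fujita approximations for which $E'$ is negligible. Over $\mathbb C$ such approximations were conjectured by Li \cite{Li21} and constructed by Trusiani \cite{Tru26}, whose proof also rests on a bound for discrepancies on normalized blow-ups. We give a proof for normal varieties in characteristic $p$. Fix a pair $(X,\Delta)$. We identify a prime divisor on a model with its valuation $v$.

\begin{lem}\label{discr}
There are a very ample divisor $A$ and members $A_1,A_2\in|A|$ without common component such that the following holds. Let $N$ be a Cartier divisor with $|N|\neq\emptyset$, and let $\mathfrak b\subseteq\mathfrak b'$ be the base ideals of $|N|$ and $|N+2A|$. Let $\mu:X'\to X$ be the normalized blow-up of $\mathfrak b$. Then every prime divisor $v$ on $X'$ satisfies
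$$v(E')\le(n+1)\bigl(v(\mathfrak b)-v(\mathfrak b')\bigr)+(n^2+n+2)\min\{v(A_1),v(A_2)\}.$$
\end{lem}
\begin{proof}
Since $X$ is smooth in codimension one, we can choose linearly equivalent very ample effective divisors $A_1,A_2$ without common component such that each $X\setminus A_i$ is smooth and has \'etale coordinates. Let $x$ be such coordinates on $X\setminus A_1$. Take $\Sigma\ge0$, supported on $A_1$, which bounds $\pm\dv(dx)$ and the poles of each $x_i$. After passing to multiples we may assume $A_1\ge(n+1)\Sigma$, and likewise for $A_2$.

By symmetry assume $\gamma_0:=v(A_1)\le v(A_2)$. Then $v(x_i)\ge-\gamma_0$. Put $\gamma=v(\mathfrak b)-v(\mathfrak b')$. The divisor $H=\mu^*(N+A_1)-\dv(\mathfrak b\O_{X'})$ is ample and free. Let $h$ be its coefficient along $v$.

Write $s\in H^0(X',qH)$ as $s=\sum_{0\le b_i<q}x^bs_b^q$. Then $s_b\,dx=\Tr^e(s\prod_i x_i^{q-1-b_i}dx)$. On $X$ the poles of the form inside the trace are bounded by $q(N+A_1+n\Sigma)$. Hence $s_b\in H^0(X,N+2A_1)$, and so
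$$v(s_b)\ge v(\mathfrak b')-v(N+2A_1)=-h-\gamma-\gamma_0 .$$
For $q\gg0$, every $t\in H^0(X',q(n+1)H)$ is a sum of products of $n+1$ such sections $s$. Then $\Tr^e(t\,dx)/dx$ is a sum of terms, each a product of $n+1$ functions $s_b$ and a monomial $x^c$ with $0\le c_i\le n$. Therefore
$$v(\Tr^e(t\,dx))\ge v(dx)-(n+1)(h+\gamma+\gamma_0)-n^2\gamma_0 ,$$
where $v$ of a form is its order on $X'$.

On the other hand, for $q\gg0$ the sheaf $F^e_*\O_{X'}(q(n+1)H)$ is $0$-regular with respect to $H$, hence globally generated. Along $v$, the map $\Tr^e$ sends the forms of order $\ge a$ onto those of order $\ge\lfloor a/q\rfloor$. If also $q>v(dx)$, it follows that some $t$ has $v(\Tr^e(t\,dx))\le-(n+1)h$. Thus $v(dx)\le(n+1)\gamma+(n^2+n+1)\gamma_0$.

Since $\dv_X(dx)+\Delta+A_1\ge0$, the discrepancy of $v$ is at most $v(dx)+\gamma_0$. This proves the lemma.
\end{proof}

\begin{prop}\label{crit}
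Let $B$ be a $\Q$-Cartier divisor on $X$ and let $c>0$. Suppose that $(\mu^*B+cE')\cdot H^{n-1}\ge0$ for every model $X'$ and every ample divisor $H$ on $X'$. Then $B$ is pseudo-effective.
\end{prop}
\begin{proof}
We omit pullbacks, and compute intersection numbers on common models. Fujita approximation holds in characteristic $p$ (\cite{Tak07}), and $\vol^{1/n}$ is concave on the big cone. Take $A,A_1,A_2$ from Lemma \ref{discr}, and suppose that $B$ is not pseudo-effective. Then $\vol(A+tB)=0$ for $t\gg0$. So there is a big $\Q$-divisor $\Lambda=A+t_0B$ at which the right derivative of the volume in the direction $B$ is negative.

Call a sequence of nef $\Q$-divisors $M_r$ on models \emph{approximating} if $M_r^n\to\vol(\Lambda)$ and $\Lambda+\eps_rA-M_r$ is pseudo-effective for some $\eps_r\to0$. For a $\Q$-Cartier divisor $Q$ on a fixed model we then have, as in \cite{BFJ09},
\begin{equation}\label{e:diff}
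nQ\cdot M_r^{n-1}\longrightarrow\frac{d}{dt}\Big|_{t=0}\vol(\Lambda+tQ).
\end{equation}
Indeed, write $Q$ as a difference of ample divisors. Siu's inequality \cite[Theorem 2.2.15]{Laz04} gives $\vol(M_r+tQ)\ge M_r^n+ntQ\cdot M_r^{n-1}-c't^2$ for $|t|\le1$, with $c'$ independent of $r$. So every limit point of $nQ\cdot M_r^{n-1}$ is at most the right derivative and at least the left derivative. By concavity the right derivative is at most the left one, which proves \eqref{e:diff}.

Let $r\to\infty$ through sufficiently divisible integers. Let $X_j$ be the normalized blow-up of the base ideal of $|r\Lambda+2jA|$, and let $P_j$ be the moving part on $X_j$. Then $P_0/r$ is approximating. Choose integers $J=J(r)\ge1$ with
$$J/r\to0,\qquad r^n\vol(\Lambda)-P_0^n=o(Jr^{n-1}).$$
Put $H_j=P_j+A$, which is ample on $X_j$, and $\Gamma_j=P_{j+1}-P_j-2A\ge0$. Then
\begin{align*}
P_{j+1}^n&\ge(P_j+2A)^n+\Gamma_j\cdot(P_j+2A)^{n-1}\\
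&\ge P_j^n+2nA\cdot P_0^{n-1}+\Gamma_j\cdot H_j^{n-1}.
\end{align*}
Summing, and using \eqref{e:diff} with $Q=A$, we get
$$\sum_{j<J}\Gamma_j\cdot H_j^{n-1}\le\vol(r\Lambda+2JA)-P_0^n-2nJA\cdot P_0^{n-1}=o(Jr^{n-1}).$$
So we can choose $j=j(r)<J$ with $\Gamma_j\cdot H_j^{n-1}=o(r^{n-1})$. The sequence $H_j/r$ is approximating too.

Let $E_0$ be the Cartier divisor defined by the ideal of $A_1\cap A_2$ on its normalized blow-up. It is effective and exceptional, so $\vol(\Lambda+tE_0)$ is constant for $t\ge0$. By \eqref{e:diff}, $E_0\cdot H_j^{n-1}=o(r^{n-1})$. Lemma \ref{discr} on $X'=X_j$ now gives
$$E'\cdot H_j^{n-1}\le\bigl((n+1)\Gamma_j+(n^2+n+2)E_0\bigr)\cdot H_j^{n-1}=o(r^{n-1}).$$
But $B\cdot H_j^{n-1}/r^{n-1}$ has a negative limit, again by \eqref{e:diff}. This contradicts the hypothesis.
\end{proof}

\subsection{Iitaka dimension}
By the covering theorem \cite[Theorem 10.5]{Iit82}, the Iitaka dimension of a $\Q$-Cartier divisor is unchanged by surjective pullback between normal projective varieties. For finite morphisms the same holds for Weil divisors, since one section ring is integral over the other.

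Let $g:X\to Z$ be surjective with generic fiber $X_\zeta$, let $A_Z$ be ample, and let $M$ be a $\Q$-divisor. Direct images become globally generated after an ample twist, so
\begin{equation}\label{e:add}
\kappa(X,M+tg^*A_Z)\ge\kappa(X_\zeta,M)+\dim Z\qquad\text{for }t\gg0 .
\end{equation}

\begin{lem}\label{untwist}
Let $D,B$ be $\Q$-Cartier divisors on $X$ with $\kappa(X,B)\ge0$. Suppose that $D-\eps B$ is pseudo-effective and $\kappa(X,D+tB)\ge n-1$ for some rational $\eps,t>0$. Then $\kappa(X,D)\ge n-1$.
\end{lem}
\begin{proof}
If $D+(t+1)B$ is big, so is $D$. Assume that it is not. Flatten the Iitaka fibration of $D+tB$, make a base change by a smooth separable alteration, and normalize. By the covering theorem we may then assume the following. There is an equidimensional fibration $h:X\to Z$, with $Z$ smooth of dimension $n-1$, and $D+tB-h^*A_Z$ is $\Q$-effective for a big $\Q$-divisor $A_Z$.

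The degree of $D+(t+1)B$ on the generic fiber is zero, for otherwise this divisor would be big. So effective representatives of $D+tB$ and of $B$ are vertical. Hence
$$D-\eps B\sim_\Q h^*B_Z+\Gamma,$$
where $\Gamma\ge0$ is vertical and omits a component of $h^{-1}(P)$ for every prime divisor $P\subset Z$. It suffices to show that $B_Z$ is pseudo-effective, since $(t+\eps)D-h^*(\eps A_Z+tB_Z)$ is $\Q$-effective.

This is the standard argument on degenerate divisors (cf.\ \cite[III.5]{Nak04}). Fix an ample $A$, and for rational $\delta>0$ take an effective $G\sim_\Q h^*B_Z+\Gamma+\delta A$. Localize at the generic point of a prime divisor $P\subseteq h(\Gamma)$. We get a normal surface over a discrete valuation ring. Let $G_v$ be the vertical part of $G$ on it, and let $E_i$ be the components of the closed fiber. For Mumford's intersection numbers we have $(\Gamma-G_v)\cdot E_i\ge-\delta A\cdot E_i$ and $(\Gamma-G_v)\cdot h^*P=0$. So all the numbers $(\Gamma-G_v)\cdot E_i$ are $O(\delta)$. By Zariski's lemma, $\Gamma-G_v=a\,h^*P+O(\delta)$ for some $a$. A component omitted by $\Gamma$ shows that $a\le O(\delta)$.

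Thus $G+c\delta\sum_{P\subseteq h(\Gamma)}h^*P\ge\Gamma$, with $c$ independent of $\delta$. Therefore $B_Z+c\delta\sum P$ is $\Q$-effective for every $\delta$.
\end{proof}

\section{Positivity over a non-uniruled base}

In this section $f:X\to Y$ is a surjective morphism of normal projective varieties, $Y$ is not uniruled, and degrees on $X$ are taken with respect to an ample divisor $H$.

\subsection{Purely inseparable covers}
Let $T_{X/Y}\subseteq T_X$ be the saturated subsheaf of derivations that vanish on $\KK$.

\begin{lem}\label{bb}
We have $\deg T_X\le\deg^+T_{X/Y}$.
\end{lem}
\begin{proof}
We may take $H$ very ample. Fix $\eps>0$, and choose $l$ by Lemma \ref{res} for $\E=T_{X/Y}$. Extend scalars to an algebraic closure $k'$ of the function field of $C_l$. The resulting curve $C$ has a point $c$ lying over the generic point of $X$. Since $Y$ is not uniruled, no rational curve of $Y_{k'}$ passes through $f(c)$.

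Let $g:C^{1/q}\to C\to X_{k'}$ be the composite. Its image is in the smooth locus, so by \cite[II.1.2]{Kol96}
$$\dim_{[g]}\Hom(C^{1/q},X_{k'})\ge q\,l^{n-1}\deg T_X+n\chi(\O_C).$$
By bend and break \cite[Proposition 3.1]{Deb01}, the map $fg$ does not move in a positive dimensional family that fixes the image of $c$. Hence $\dim_{[fg]}\Hom(C^{1/q},Y_{k'})\le\dim Y$.

The fiber through $[g]$ of the map between these two schemes has tangent space $\Hom(g^*\Omega_{X/Y},\O)$. This equals $H^0(g^*T_{X/Y})$, since $\Omega_{X/Y}$ modulo torsion is locally free along $C$ and $C$ is not in the support of the torsion. Lemma \ref{res} therefore gives
$$q\,l^{n-1}\deg T_X+n\chi(\O_C)\le\dim Y+q\,l^{n-1}(\deg^+T_{X/Y}+\eps)+n .$$
Let $q\to\infty$ and then $\eps\to0$.
\end{proof}

We say that a finite purely inseparable normal cover $\pi:X'\to X$ has \emph{loss at most $\eps$} if $L_{\min}(\pi_*\E)\ge L_{\min}(\E)-\eps$ for all torsion free $\E\neq0$ on $X'$. Losses add up in towers.

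\begin{prop}\label{cover}
For every $e\ge0$ and $\eps>0$ there is a cover $X'\to X$ of loss at most $\eps$ with $\KK^{1/q}\subseteq k(X')$.
\end{prop}
\begin{proof}
Such an $X'$ maps onto $Y^{1/q}$, which is not uniruled. By induction we may therefore assume $q=p$. Fix $\delta>0$. We describe one step, which replaces $X$ by a cover.

One of the $n+1$ open intervals $(\theta,\theta+\delta)$ with $\theta=0,\delta,\dots,n\delta$ contains no strong slope of $T_X$. So for some $e\ge0$ there is a saturated subsheaf $\F\subseteq F^{e*}T_X$ whose strong slopes are $\ge p^e(\theta+\delta)$, while those of the quotient are $\le p^e\theta$. We allow $\F$ to be zero or everything. Take $e$ minimal.

\emph{Case 1: $e>0$.} By minimality and Cartier descent, the canonical connection $\nabla$ of $F^{e*}T_X$ does not preserve $\F$. So it induces a nonzero linear map
$$T_X\to\mathcal Hom(\F,F^{e*}T_X/\F).$$
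The kernel $\A$ consists of the $\xi$ with $\nabla_\xi\F\subseteq\F$. It is a foliation, because the curvature and the $p$-curvature of $\nabla$ vanish. The image $\B\neq0$ has $L_{\max}(\B)\le-p\delta$. Hence $\deg^+\A=\deg^+T_X$, $\deg^-\A=\deg^-T_X-\deg^-\B$ and $\deg^-\B\ge p\delta$. By Lemma \ref{fol}, the cover $X'$ attached to $\A$ has loss zero and
$$\deg^-T_{X'}\le\deg^-T_X-\delta .$$

\emph{Case 2: $e=0$.} The bracket $\F\otimes\F\to T_X/\F$ vanishes because $2(\theta+\delta)>\theta$. The $p$-th power then defines a linear map $F^*\F\to T_X/\F$, which vanishes for the same reason. So $\F$ is a foliation. We have $\deg^-\F=0$ and $\deg^-(T_X/\F)=\deg^-T_X$. By Lemma \ref{fol}, the cover $X'$ attached to $\F$ has loss at most $n^2\delta$ and
$$\deg^-T_{X'}\le\tfrac1p\deg^-T_X .$$

Suppose that $\deg^-T_X<\delta$. Then we are in Case 2, and we claim that $\F\subseteq T_{X/Y}$. Choose $\G\subseteq F^{a*}T_{X/Y}$ of degree $p^a\deg^+T_{X/Y}$. If the claim fails, then $(\G+F^{a*}\F)/\G$ is a quotient of $F^{a*}\F$ of positive rank, so its degree is at least $p^a\delta$. With Lemma \ref{bb} we get
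$$\deg^+T_X\ge\deg^+T_{X/Y}+\delta\ge\deg T_X+\delta ,$$
which contradicts $\deg^-T_X<\delta$. So $\KK\subseteq\LL^{\F}$, that is, $\KK^{1/p}\subseteq k(X')$.

In general, repeat the step until $\deg^-T<\delta$, and then perform it once more. The two displayed estimates show that this takes finitely many steps, and that at most $2+\log_p(1+\deg^-T_X/\delta)$ of them are in Case 2. The total loss is at most $n^2\delta$ times this number, and tends to zero with $\delta$.
\end{proof}

\subsection{Levels}
We will iterate the trace twice, with different measures of positivity. The following definition lists what is needed.

\begin{defn}
A \emph{level} on $X$ over $Y$ assigns $\lambda(M,s)\in\R\cup\{-\infty\}$ to each divisor $M$ on $X$ and each $s\in\LL^*$. We put $\lambda(M,0)=+\infty$, and require the following for $s,s'\in\LL^*$.
\begin{itemize}
\item[(L1)] For each $t\in\R$, the set $\{u\in\LL\mid\lambda(M,u)\ge t\}$ is a $\KK$-subspace.
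\item[(L2)] $\lambda(M+M',ss')\ge\lambda(M,s)+\lambda(M',s')$, and $\lambda(M,ss')=\lambda(M+\dv s',s)$.
\item[(L3)] If $e\ge0$ and $M\le K_X+qM'$, then $\lambda(K_X+M',\Tr^es)\ge\lambda(M,s)/q$.
\item[(L4)] There is a divisor $\Theta_0$ such that $\lambda(M+\Theta_0,s)>-\infty$ for all $M$ and all $s\in H^0(X_\eta,M)$.
\end{itemize}
By (L3) with $e=0$, a level is nondecreasing in $M$. For $V\subseteq\LL$ put $\lambda(M,V)=\inf_{s\in V}\lambda(M,s)$.
\end{defn}

Let $\lambda_e(M,s)$ be the supremum of $L_{\min}(\W)$ over the coherent $\O_X$-submodules $\W\subseteq\O_X(M)^{1/q}$ whose generic stalk contains $(\KK s)^{1/q}$. Put
$$\lambda_H(M,s)=\inf_{e\ge0}\,p^e\lambda_e(M,s).$$

\begin{prop}\label{level}
The function $\lambda_H$ is a level.
\end{prop}
\begin{proof}
The sum and the product of two submodules are quotients of their direct sum and their tensor product. Multiplication by $s'^{1/q}$ is an isomorphism from $\O_X(M+\dv s')^{1/q}$ to $\O_X(M)^{1/q}$. This gives (L1) and (L2).

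For $q'=p^{e'}$ the trace gives an $\O_X$-linear map $\O_X(M)^{1/qq'}\to\O_X(K_X+M')^{1/q'}$. Since $\Tr^e(a^qs)=a\Tr^es$, we obtain $\lambda_{e'}(K_X+M',\Tr^es)\ge\lambda_{e+e'}(M,s)$. This gives (L3).

For (L4), let $A$ be $n+1$ times a very ample divisor. For $e\gg0$ the sheaf $F^e_*\O_X(K_X+qA)$ is $0$-regular, hence globally generated. So the spaces $\Tr^eH^0(X,K_X+qA)$ form a decreasing sequence of nonzero subspaces of $H^0(X,K_X+A)$. Pick $s_0\ne0$ in their intersection, and write $s_0=\Tr^es_e$ with $s_e\in H^0(X,K_X+qA)$.

Let $B$ be a Cartier divisor on $Y$, and fix $q'=p^{e'}$ and $\eps>0$. Proposition \ref{cover} gives $\pi:X'\to X$ of loss at most $\eps$, with a morphism $f':X'\to Y^{1/q'}$. Choose $q$ with $k(X')\subseteq\LL^{1/qq'}$. Then
$$\W=\pi_*f'^*\bigl(\O_Y(B)^{1/q'}\bigr)\subseteq\O_X(qf^*B)^{1/qq'}$$
has $L_{\min}(\W)\ge\deg(f^*B)/q'-\eps$, and its generic stalk contains $\KK^{1/q'}$. The $\O_X$-linear map $w^{1/qq'}\mapsto\Tr^e(ws_e)^{1/q'}$ sends $\W$ into $\O_X(K_X+A+f^*B)^{1/q'}$. It sends $a^{1/q'}$ to $(as_0)^{1/q'}$ for $a\in\KK$. Since $\eps$ and $q'$ were arbitrary,
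$$\lambda_H(\Theta_0+f^*B,1)\ge\deg f^*B,\qquad\text{where }\Theta_0=K_X+A+\dv s_0 .$$
If $0\ne s\in H^0(X_\eta,M)$, then $M+\dv s\ge f^*B$ for some $B$. Hence $\lambda_H(M+\Theta_0,s)\ge\deg f^*B$.
\end{proof}

\subsection{Iterating the trace}\label{setup}
Now let $(X,\Delta)$ be a pair satisfying \eqref{star}, and put $D=K_X+\Delta$. Let $m>0$ be an integer with $mD$ Cartier, and let $N$ be a globally generated Cartier divisor on $X$, possibly zero. We assume that
$$V=H^0(X_\eta,mD+N)$$
defines a birational map of $X_\eta$. On a model $\mu:X'\to X$ put
$$S=m(K_{X'}+\Delta')+\mu^*N .$$
Then $V\subseteq H^0(X'_\eta,S)$.

For $0\ne s_0\in V$, the space $V/s_0$ contains $\KK$ and generates the field $\LL$. So it contains a $p$-basis $x$ of $\LL$. The elements $s_0^jx^b$ with $0\le b_i<q$ show that
\begin{equation}\label{e:span}
V^j\text{ contains a basis of $\LL$ over $\LL^q$ whenever }j\ge nq .
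\end{equation}

\begin{prop}\label{iter}
Let $\lambda$ be a level on $X'$ over $Y$. There are $z\in\LL^*$, an integer $j_0\ge0$ and a constant $c_1\ge0$ such that
$$\lambda(K_{X'}+jS,\ zV^{j-j_0})\ge-c_1\qquad\text{for all }j\ge j_0 .$$
\end{prop}
\begin{proof}
We first construct some subspaces of $\LL$. Let $G\to X_\eta$ be a log resolution, and let $\Delta_G$ be the positive part of the crepant boundary. Its coefficients are at most one. So $\Gamma_i=\lfloor(i+1)\Delta_G\rfloor-\lfloor i\Delta_G\rfloor$ is a reduced simple normal crossing divisor.

The local rings of $G$ are localizations of smooth $k$-algebras. Hence $\O_G(K_G+\Gamma_i)$ is locally generated by a form $dx/x$, and such a form is fixed by $\Tr$. Thus $\Tr:F_*\O_G(K_G+\Gamma_i)\to\O_G(K_G+\Gamma_i)$ is surjective. Let $\B_i$ be its kernel.

For a sufficiently ample $A$ on $G$ and $0\le i\le m$, put
$$M_i=A+iK_G+\lfloor i\Delta_G\rfloor,\qquad V_i=H^0(G,M_i).$$
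We may assume that each $M_i$ is very ample. By Fujita vanishing we may assume that $H^1(G,\B_i(p^eM_i))=0$ for all $e\ge0$. By Serre vanishing we may assume that $H^0(G,M_m+N)=V_m\cdot H^0(X,N)$. As $M_{i+1}=K_G+\Gamma_i+M_i$, the map $\Tr^e$ sends $H^0(G,K_G+\Gamma_i+qM_i)$ onto $V_{i+1}$.

Fix $a\gg0$ and put $U_i=H^0(G,K_G+\Gamma_i+aM_i)$. For $q\ge a$ we have $H^0(G,K_G+\Gamma_i+qM_i)=U_iV_i^{q-a}$. So the nonzero finite dimensional $\KK$-spaces $U_i,V_i$ satisfy
\begin{equation}\label{e:chain}
V_{i+1}=\Tr^e(U_iV_i^{q-a})\quad(0\le i<m),\qquad V\cdot V_0\subseteq V_m\cdot H^0(X,N).
\end{equation}

We return to $X'$, and write $K=K_{X'}$. Call a divisor $\Theta$ on $X'$ \emph{large} if
$$V_0\subseteq H^0(X'_\eta,\Theta-\Theta_0)\quad\text{and}\quad U_i\subseteq H^0(X'_\eta,K+a(\Theta+iK)-\Theta_0)\ \text{ for all }i .$$
Large divisors exist. For such a $\Theta$, (L1)--(L3) and \eqref{e:chain} give
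\begin{align*}
\lambda(\Theta+(i+1)K,V_{i+1})\ge{}&\frac1q\,\lambda(K+a(\Theta+iK),U_i)\\
&+\frac{q-a}q\,\lambda(\Theta+iK,V_i).
\end{align*}
The first term on the right is finite by (L4), and so is $\lambda(\Theta,V_0)$. Letting $q\to\infty$ for $i=0,\dots,m-1$ in turn, we get $\lambda(\Theta+mK,V_m)\ge\lambda(\Theta,V_0)$.

For $0\neq t\in H^0(X,N)$ we have $S+\dv t\ge mK$. By the inclusion in \eqref{e:chain}, every $0\ne s\in V$ therefore satisfies
$$\lambda(\Theta+S+\dv s,V_0)=\lambda(\Theta+S,sV_0)\ge\lambda(\Theta+mK,V_m)\ge\lambda(\Theta,V_0).$$
Since $S+\dv s$ is effective on $X'_\eta$, the divisor $\Theta+S+\dv s$ is again large. By induction and (L1),
$$\lambda(\Theta+jS,V^jV_0)\ge\lambda(\Theta,V_0)>-\infty\qquad\text{for all }j\ge0 .$$

Finally, $S$ is big on $X'_\eta$. So for some $j_0$ there is a nonzero $z_1\in H^0(X'_\eta,K+j_0S-\Theta-\Theta_0)$. By (L4), $\lambda(K+j_0S-\Theta,z_1)$ is finite. We conclude by (L2), taking $z=z_1z_2$ with $0\ne z_2\in V_0$.
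\end{proof}

\begin{cor}\label{cot}
Let $H$ be any ample divisor on $X'$, and put $c_0=n+2+p(n+1)^2$. Then $\deg S\ge0$, and every subsheaf $\mathcal N\subseteq\Omega_{X'}^{\vee\vee}$ has $\deg\mathcal N\le c_0\deg S$.
\end{cor}
\begin{proof}
Apply Proposition \ref{iter} to the level $\lambda_H$ on $X'$, with $j=(n+1)q$ and $q\ge j_0$. By \eqref{e:span}, the $q$-th roots of the elements of $zV^{j-j_0}$ span $\LL^{1/q}$ over $\LL$. The definition of $\lambda_H$ then gives
$$L_{\min}\bigl(F^e_*\omega_{X'}\otimes\O_{X'}((n+1)S)\bigr)\ge-c_1/q .$$
On the smooth locus $F^e_*\omega_{X'}$ surjects onto $F_*\omega_{X'}$ for $e\ge1$. Letting $e\to\infty$, we get $L_{\min}(F_*\omega_{X'})\ge-(n+1)\deg S$.

The sheaf of first order principal parts of $\omega_{X'}$ is a quotient of $F^*F_*\omega_{X'}$. Twisting it by $p(n+1)S$, we obtain on the smooth locus an extension
$$0\to\Omega_{X'}(M)\to\mathcal P\to\O_{X'}(M)\to0,\qquad M=K_{X'}+p(n+1)S,$$
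with $L_{\min}(\mathcal P)\ge0$. In particular $\deg M\ge0$. Since $m\deg K_{X'}\le\deg S$, this forces $\deg S\ge0$, and then $\deg K_{X'}\le\deg S$. Every quotient of $\mathcal P$ has nonnegative degree, so
$$\deg\mathcal N\le\deg\mathcal N(M)\le\deg\mathcal P=\deg K_{X'}+(n+1)\deg M\le c_0\deg S .$$
\end{proof}

\section{Proofs of Theorems \ref{psef} and \ref{mth}}

We keep the notation $D=K_X+\Delta$.

\begin{proof}[Proof of Theorem \ref{psef}]
Let $A$ be ample and let $\delta>0$ be rational. Then $D+\delta A$ is $f$-big. So the assumptions of Section \ref{setup} hold for sufficiently divisible $m$ and $N=m\delta A$. By Corollary \ref{cot}, $(\mu^*(D+\delta A)+E')\cdot H^{n-1}\ge0$ for all models $X'$ and all ample $H$. By Proposition \ref{crit}, $D+\delta A$ is pseudo-effective. Let $\delta\to0$.
\end{proof}

The rest of the paper proves Theorem \ref{mth}. Put $d=\dim X_\eta$. As $D$ is $f$-big, we can fix $m$ and $V$ as in Section \ref{setup} with $N=0$. Then $S=m(\mu^*D+E')$.

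\medskip
\underline{Step 1:} We prove (1). Since $f$ is separable and $Y$ is smooth, $\mu^*f^*\Omega_Y$ is a subsheaf of $\Omega_{X'}^{\vee\vee}$ on every model. By Corollary \ref{cot},
$$\bigl(\mu^*(c_0mD-f^*K_Y)+c_0mE'\bigr)\cdot H^{n-1}\ge0$$
for all $X'$ and $H$. The numbers $c_0$ and $m$ do not depend on the model. So Proposition \ref{crit} proves (1), with $\eps=1/(c_0m)$.

If $K_Y$ is big, then $D+tf^*K_Y$ is big for $t\gg0$. Together with (1) this shows that $D$ is big, which is (2) in this case.

\medskip
\underline{Step 2:} We may now assume $0\le\kappa(Y)<\dim Y$. Take a normal projective birational model $\nu:Y'\to Y$ on which the Iitaka fibration of $K_Y$ is a fibration $g:Y'\to Z$. There is an ample $\Q$-divisor $A_Z$ such that $\nu^*K_Y-g^*A_Z$ is $\Q$-effective. Fix a model $X'$ on which $f$ induces a morphism $f':X'\to Y'$.

Suppose that $D$ is semi-ample. Put $t=\dim Z=\kappa(Y)$, and let $A$ be ample on $Y'$. Omitting pullbacks to $X'$, the divisor $D-\eps A_Z$ is pseudo-effective, while $D$, $A_Z$ and $A$ are nef. Hence
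$$D^{d+t}\cdot A^{\dim Y-t}\ge\eps^tD^d\cdot A_Z^t\cdot A^{\dim Y-t}>0 ,$$
and $\kappa(X,D)\ge d+t$.

There remains the case $\kappa(Y)=\dim Y-1$. Let $\zeta$ be the generic point of $Z$, let $k_1=k(Z)$, and let $C=Y'_\zeta$. This is a regular projective curve over $k_1$ with function field $\KK$. We have $\deg K_C\ge0$, because $K_{Y'}\ge\nu^*K_Y$. If the degree were positive, then \eqref{e:add} would make $K_Y$ big. So $\deg K_C=0$.

If $C$ were not smooth over $k_1$, the normalization of $(C_{\bar k_1})_{\rm red}$ would have canonical divisor of negative degree (\cite[Theorem 1.1]{Tan18}), and $Y$ would be uniruled. So $C$ is a smooth curve of genus one.

It suffices to prove
\begin{equation}\label{e:goal}
\kappa(X'_\zeta,S)\ge d .
\end{equation}
Indeed, applying \eqref{e:add} and pushing forward to $X$, we then get $\kappa(X,D+tf^*K_Y)\ge d+\dim Z=n-1$ for $t\gg0$. By (1) and Lemma \ref{untwist}, $\kappa(X,D)\ge n-1=d+\kappa(Y)$.

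\medskip
\underline{Step 3:} We construct a level from vector bundles on $C$. Since $C$ has genus one, semistable bundles on it are strongly semistable, and $\mu_{\min}$ is additive in tensor products.

The sheaf $\Omega_{C/k}$ is an extension of $\Omega_{C/k_1}\cong\O_C$ by $\Omega_{k_1/k}\otimes\O_C$. So it is an iterated extension of copies of $\O_C$, and the same holds for its truncated symmetric powers. For a vector bundle $\W$, the ideal of the diagonal filters $F^{e*}F^e_*\W$, and the graded pieces are the tensor products of $\W$ with these powers. Thus
\begin{equation}\label{e:unip}
F^{e*}F^e_*\W\text{ is an iterated extension of copies of }\W .
\end{equation}
In particular $\mu_{\min}(F^e_*\W)\ge\mu_{\min}(\W)/q$.

For a divisor $M$ on $X'$ put $\V(M)=f'_*\O_{X'}(M)|_C$. Let $\lambda(M,s)$ be the supremum of $\mu_{\min}(\W)$ over the subsheaves $\W\subseteq\V(M)$ whose generic stalk contains $s$; it is $-\infty$ if there is none. By the remarks just made, $\lambda$ is a level, with $\Theta_0=0$. For fixed $M$ it takes finitely many values, since its finite values are Harder--Narasimhan slopes of $\V(M)$.

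\medskip
\underline{Step 4:} Put $D_i=iK_{X'}+\lfloor i\Delta'\rfloor$ for $i\ge0$. Then $D_i+D_j\le D_{i+j}$, $D_{mj}=jS$, $D_{mj+1}=K_{X'}+\lfloor\Delta'\rfloor+jS$ and $\V(D_0)=\O_C$.

Suppose that some $\V(D_i)$ has a semistable subbundle $\W$ of positive slope. Let $A_C$ be ample on $C$. For $r\gg0$ the bundle $\W^{\otimes mr}(-A_C)$ is globally generated, so $irS-f'^*A_C$ has a nonzero section on $X'_\zeta$. As $S$ is big over $C$, it is big on $X'_\zeta$, and \eqref{e:goal} holds.

So we assume $\mu_{\max}(\V(D_i))\le0$ for all $i$. Let $\W_i\subseteq\V(D_i)$ be the largest subbundle of degree zero. It is semistable or zero, and its generic stalk is
$$R_i=\{s\in\LL\mid\lambda(D_i,s)\ge0\}.$$
Multiplication and the trace give maps $\W_i\otimes\W_j\to\W_{i+j}$ and $F_*\W_{pmj+1}\to\W_{mj+1}$. We claim that
\begin{equation}\label{e:big}
\text{for every $j\ge n+2$ there is $z_j\in\LL^*$ with }z_jV\subseteq R_{mj+1}.
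\end{equation}
Take $z,j_0,c_1$ from Proposition \ref{iter}, and let $q\ge j_0$. By \eqref{e:span} there is $y\in zV^{(j-1)q-j_0}$ with $z_j:=\Tr^ey\ne0$. For $s\in V$ we have $ys^q\in zV^{jq-j_0}$ and $\Tr^e(ys^q)=z_js$. So $\lambda(D_{mj+1},z_js)\ge-c_1/q$ by (L3). Only finitely many values are possible, so \eqref{e:big} follows on taking $q$ large.

\medskip
\underline{Step 5:} Over $\bar k_1$ we have $\W_i=\bigoplus_P\W_{i,P}$, where $P\in\Pic^0(C_{\bar k_1})$ and $\W_{i,P}$ is an iterated extension of copies of $P$ (\cite{Ati57}). We show that every $P$ that occurs is torsion.

The projections onto the summands are central idempotents of the endomorphism algebra, so they are defined over the separable closure of $k_1$. In this step we extend scalars to that field and keep the notation. This is a limit of \'etale base changes, so it is compatible with $F_*$, with the trace, and with the log resolution $G$ of $X_\eta$. Also $\KK$ and $\LL$ remain fields, because $k_1$ is algebraically closed in $\LL$.

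Let $\chi:\Pic^0(C_{\bar k_1})\to\Q$ be a homomorphism. For $0\ne s\in R_i$, with components $s_P$, put
$$w(s\omega^i)=\min\{\chi(P)\mid s_P\ne0\}.$$
Multiplication sends $\W_{i,P}\otimes\W_{j,P'}$ to $\W_{i+j,P\otimes P'}$. So $\chi$ defines a second grading on the domain $\bigoplus R_i\omega^i$, and $w$ is additive on products.

By \eqref{e:big}, both $R_{mj+1}$ and $R_{mj}$ are nonzero for large $j$, and ratios of elements of equal degree give all of $\LL$. So every nonzero rational pluricanonical form is a ratio of homogeneous elements of this domain. Thus $w$ extends additively to all these forms. In degree zero it is a valuation of $\LL$ which is trivial on $\KK=R_0$.

By \eqref{e:unip}, the bundle $F_*\W_{i,P}$ is semistable of degree zero, and its Jordan--H\"older factors $P'$ over $\bar k_1$ satisfy $P'^{\otimes p}\cong P$. Hence $w(\Tr(s)\omega^{mj+1})\ge w(s\omega^{pmj+1})/p$ for $s\in R_{pmj+1}$. Any nonzero rational $n$-form can be written as $\sigma=(s/t)\omega$ with $s\in R_{mj+1}$ and $t\in R_{mj}$. Then $\Tr\sigma=\Tr(st^{p-1})\omega/t$, and so
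\begin{equation}\label{e:val}
w(\Tr\sigma)\ge w(\sigma)/p .
\end{equation}

Since $G$ is proper over $\KK$, the valuation $w$ has a center $y\in G$. Choose $x_1,\dots,x_n\in\O_{G,y}$ whose differentials form a basis of $\Omega_{G/k,y}$, and which include equations for the components of $\Delta_G$ through $y$. The form $\sigma=dx/x$ is fixed by $\Tr$, so $w(\sigma)\ge0$ by \eqref{e:val}.

Every $s\in R_i$ is a section of $\lfloor iD\rfloor$ on $X_\eta$, hence of $iK_G+\lfloor i\Delta_G\rfloor$ on $G$. As $\Delta_G$ has coefficients at most one, $s\omega^i\in\O_{G,y}\,\sigma^i$. Therefore $w(s\omega^i)\ge0$. So $\chi(P)\ge0$ whenever $\W_{i,P}\ne0$. The same holds for $-\chi$. Thus $\chi(P)=0$ for every $\chi$, and $P$ is torsion.

\medskip
\underline{Step 6:} Take $i=m(n+2)+1$. Choose an origin on $C_{\bar k_1}$. Pullback by a suitable multiplication map kills any torsion line bundle, and pullback by multiplication by $p$ kills $H^1(\O)$. By Step 5, $\W_i$ therefore becomes trivial on a finite normal cover $C''\to C$.

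Let $X''$ be the normalization of $X'_\zeta$ in a compositum of $\LL$ and the function field $\KK''$ of $C''$. The global sections of the pullback of $\W_i$ give sections of the pullback of $D_i$ to $X''$. By \eqref{e:big}, their $\KK''$-span contains $z_{n+2}V$. So their ratios generate a field of transcendence degree at least $d$ over $k_1$. By the covering theorem, $\kappa(X'_\zeta,D_i)\ge d$. Since $mD_i\le iS$, this proves \eqref{e:goal}, and with it Theorem \ref{mth}. \qed

\end{document}
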